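\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}

\begin{document}

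\title[Uniform stability of damped waves with a confining potential]{Characterizations of uniform stability for damped waves with a confining potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the damped wave equation in $\R^d$ with a strictly sub-quartic confining potential, Prouff proved that uniform stability requires a geometric control condition and a turning point condition, and conjectured the converse. We prove the converse for all bounded dampings in dimension one, under an averaged Dini condition in dimension two, and in every dimension for a class containing the semi-algebraic dampings and those which are uniformly continuous at the turning point scale. For this class we also characterize uniform stability beyond quartic growth. The method shows in addition that the free Schr\"odinger equation is observable in any time from any relatively dense union of equal balls. The conjecture for arbitrary bounded dampings in dimension $d\ge2$ is left open.
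\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

Let $d\ge1$ and let $b\in L^\infty(\R^d)$ be non-negative. We consider the equation
\begin{equation}\label{eq:wave}
\partial_t^2u+Pu+b(x)\partial_tu=0,\qquad P=V(x)-\tfrac12\Delta,
\end{equation}
where the potential satisfies
\begin{equation}\label{eq:V}
V\in C^2(\R^d),\qquad V\ge0,\qquad V(x)\to+\infty\quad\text{as }x\to\infty.
\end{equation}
The energy of a solution is $\mathcal E(t)=\frac12\norm{P^{1/2}u(t)}^2+\frac12\norm{\partial_tu(t)}^2$, where norms without a subscript are $L^2$ norms. The equation is \emph{uniformly stable} if there are $C,c>0$ such that $\mathcal E(t)\le Ce^{-ct}\mathcal E(0)$ for all $t\ge0$ and all solutions of finite energy.

On a compact manifold, with $b$ continuous, uniform stability is governed by the Geometric Control Condition of Rauch--Taylor and Bardos--Lebeau--Rauch \cite{RT74,BLR92}. Burq and Joly \cite{BJ16} treated the Klein--Gordon equation in $\R^d$ with uniformly continuous damping. For $b\in L^\infty$, Burq and G\'erard \cite{BG20} introduced a generalized control condition, proved it necessary, and conjectured that it is sufficient. On $\T^2$ this is known for polygonal dampings \cite{BG20} and, by recent work of Jaye and Sethi \cite{JS26}, for $b\in H^{1/2}\cap L^\infty$. Rouveyrol \cite{Rou23} gave a sufficient condition for polyhedral dampings on $\T^d$. See \cite{Gre20,GJM22} for related results in the Euclidean space.

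Equation \eqref{eq:wave} was studied by Prouff \cite{Pro25} for \emph{strictly sub-quartic} potentials, meaning that $\nabla V=o(V^{3/4})$ at infinity. Write $\kappa_r=|B_r|^{-1}\one_{B_r}$. His main result \cite[Theorem 1.7]{Pro25} is that uniform stability implies the Uniform Geometric Control Condition and the Turning Point Condition:
\begin{gather}
\exists T,c>0:\quad\fint_{-T}^T(b*\kappa_r)(x+t\nu)\,dt\ge c\quad\text{for all }x\in\R^d,\ |\nu|=1,\ r>0,\tag{UGCC}\label{UGCC}\\
\exists R>0:\quad\liminf_{x\to\infty}\fint_{B_{R/V(x)^{1/4}}(x)}b>0.\tag{TPC}\label{TPC}
\end{gather}
Let $(x^t,\xi^t)$ be the Hamiltonian trajectory of $p(x,\xi)=V(x)+\frac12|\xi|^2$ issued from $\rho\in\R^{2d}$, and set $\jap g_T(\rho)=\fint_{-T}^Tg(x^t)\,dt$. For strictly sub-quartic $V$, by \cite[Proposition 1.10]{Pro25}, the two conditions together are equivalent to the Dynamical Stabilization Condition
\begin{equation}\tag{DSC}\label{DSC}
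\exists T,R>0:\quad\liminf_{\lambda\to+\infty}\ \inf_{\{p=\lambda^2\}}\jap{b*\kappa_{R/\sqrt\lambda}}_{T/\lambda}>0.
\end{equation}

Prouff conjectured that \eqref{UGCC} and \eqref{TPC} are also sufficient \cite[Conjecture 1.11]{Pro25}. He proved uniform stability when $b$ is bounded below by a positive constant outside a compact set. This settles the conjecture for uniformly continuous $b$, for which \eqref{TPC} forces such a bound. To our knowledge, no other sufficient condition has appeared. Our aim is to prove sufficiency for dampings which may vanish on a large part of every neighborhood of infinity.

\subsection{Main results}

Our first theorem only needs the force to be almost constant across a wave packet.

\begin{assumption}[Slowly varying force]\label{ass}
For every $L>0$, as $\lambda\to+\infty$,
\[
\sup\bigl\{|\nabla V(x+y)-\nabla V(x)|:\ V(x)\le\lambda^2,\ |y|\le L/\sqrt\lambda\bigr\}=o(\lambda^{3/2}).
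\]
\end{assumption}

This holds for all strictly sub-quartic potentials. It also holds for $\jap x^s$ with any $s>0$, and for $\exp\jap x^s$ with $0<s<1$. These examples and those below are checked in Appendix~\ref{app:misc}. We write $\ell(x)=(1+V(x))^{-1/4}$ for the turning point scale.

\begin{definition}[Tame dampings]
We call $b$ \emph{tame} if for every $c>0$ there is $\delta>0$ with the following property: whenever $r\le\min(\delta,\ell(x))$ and $\fint_{B_r(x)}b\ge c$, the ball $B_{2r}(x)$ contains a ball of radius $\delta r$ on which $b\ge\delta$ a.e.
\end{definition}

The following dampings are tame:
\begin{itemize}
\item those which are uniformly continuous at scale $\ell$, in the sense that $\sup\{|b(x)-b(y)|:|x-y|\le s\ell(x)\}\to0$ as $s\to0$;
\item finite positive combinations of indicators of sets whose boundary, in each ball $B_{2\ell(x)}(x)$, lies in a bounded number of uniformly Lipschitz graphs;
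\item bounded non-negative semi-algebraic functions.
\end{itemize}

\begin{definition}[Interior Stabilization Condition]
We say that $b$ satisfies (ISC) if there are $T,R,\delta>0$ such that the following holds for all large $\lambda$ and all trajectories in $\{p=\lambda^2\}$. The times $|t|\le T/\lambda$ at which $B_{R/\sqrt\lambda}(x^t)$ contains a ball of radius $\delta/\sqrt\lambda$ where $b\ge\delta$ a.e.\ form a set of measure at least $\delta/\lambda$.
\end{definition}

\begin{theorem}[Dynamical characterization]\label{thm:dyn}
Let $V$ satisfy \eqref{eq:V} and Assumption~\ref{ass}, and let $b\in L^\infty(\R^d)$ be non-negative.
\begin{enumerate}
\item If \eqref{eq:wave} is uniformly stable, then \eqref{DSC} holds.
\item If \textup{(ISC)} holds, then \eqref{eq:wave} is uniformly stable.
\item If $b$ is tame, then \eqref{eq:wave} is uniformly stable if and only if \eqref{DSC} holds.
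\end{enumerate}
\end{theorem}

Item (1) extends Prouff's theorem beyond quartic growth. There the dynamical formulation is essential: for $V=|x|^s$ with $s>4$, Condition \eqref{TPC} is no longer necessary (Proposition~\ref{prop:quartic}).

In low dimensions we can dispense with interior points. Given $\lambda_0\ge1$, define an averaged modulus of continuity $\omega\ge0$ by
\begin{equation}\label{eq:omega}
\omega(s)^2=\sup_{\lambda\ge\lambda_0}\ \sup_{|y|\le s}\ \sup_{\{p=\lambda^2\}}\Bigl\langle\bigl|b(\cdot+y/\sqrt\lambda)-b\bigr|^2*\kappa_{1/\sqrt\lambda}\Bigr\rangle_{1/\lambda}.
\end{equation}
We say that $b$ satisfies the \emph{Dini condition} if $\int_0^1\omega(s)\,ds/s<\infty$ for some $\lambda_0$. A bound $\omega(s)=O(|\log s|^{-\gamma})$ with $\gamma>1$ is enough.

\begin{theorem}[Geometric characterization]\label{thm:geom}
Let $V$ satisfy \eqref{eq:V} and be strictly sub-quartic, and let $b\in L^\infty(\R^d)$ be non-negative. Assume one of the following:
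\begin{enumerate}
\item $d\ge1$ and $b$ is tame;
\item $d=1$;
\item $d=2$ and $b$ satisfies the Dini condition.
\end{enumerate}
Then \eqref{eq:wave} is uniformly stable if and only if \eqref{UGCC} and \eqref{TPC} hold.
\end{theorem}

In the planar case, one has $\omega(s)=O(\sqrt s)$ as soon as
\begin{equation}\label{eq:besov}
\int_{B_{\ell(x)}(x)}|b(\cdot+y)-b|^2\le C|y|\,\ell(x)\qquad\text{for all }x\in\R^2,\ |y|\le\ell(x).
\end{equation}
This holds if the functions $b(x+\ell(x)\,\cdot)$ form a bounded family in $BV(B_3)$ or in $H^{1/2}(B_3)$.

We do not prove the conjecture for arbitrary $b\in L^\infty$ when $d\ge2$. Proposition~\ref{prop:thick} shows that it would imply observability of the free Schr\"odinger equation from every measurable thick set, which to our knowledge is open in these dimensions.

\subsection{Consequences in the absence of a potential}

Our sufficiency arguments also apply to $V=0$, for which $\ell=1$.

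\begin{corollary}[Schr\"odinger observability]\label{cor:schr}
Let $\Omega\subset\R^d$ be measurable. Suppose there are $R,\delta>0$ such that every ball of radius $R$ contains a ball of radius $\delta$ included in $\Omega$. Then for every $T>0$ there is $C>0$ such that
\[
\norm{u_0}^2\le C\int_0^T\norm{e^{it\Delta/2}u_0}_{L^2(\Omega)}^2\,dt,\qquad u_0\in L^2(\R^d).
\]
\end{corollary}

Observability in some time was known for periodic open sets \cite{Wun17,Tau23} and under the comb condition of Green and Kleinhenz \cite{GK26}. The latter ask whether every bounded, uniformly continuous, relatively dense function observes the Schr\"odinger equation \cite[Question 1]{GK26}. Corollary~\ref{cor:schr}, applied to a superlevel set, shows that it does.

\begin{corollary}[Flat tori]\label{cor:torus}
Let $b\in L^\infty(\T^d)$ be non-negative and satisfy the condition of Burq and G\'erard: its averages over all sufficiently thin tubes around geodesic segments of some fixed length have a positive lower bound. Assume that its periodic lift is tame, or that $d=2$ and the lift satisfies the Dini condition, both with $V=0$. Then the damped wave equation on $\T^d$ is uniformly stable.
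\end{corollary}

This covers indicators of finite unions of Lipschitz domains in every dimension. On $\T^2$ it covers $BV\cap L^\infty$, and it contains the stabilization result of \cite{JS26}.

\subsection{Strategy of proof and plan of the paper}

After rescaling, we view a quasimode in the frame of every classical trajectory at once, and measure it there in a negative Sobolev norm. The squares of these norms integrate over phase space to a multiple of the squared $L^2$ norm. Hence there is a trajectory along which all errors are small relative to the quasimode, however spread out the latter is. Along it we obtain in the limit a non-zero tempered solution of the free Schr\"odinger equation. If the quasimode is undamped, this solution vanishes on a set of positive measure, which is impossible.

This is a compactness--uniqueness argument in the tradition of \cite{BLR92}, close in spirit to the method of limit operators \cite{RRS04}. The uniqueness step uses complex time and the Luzin--Privalov theorem. Burq and Zhu \cite{BZh25} used these tools, together with Galilean transformations, for observability on tori.

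Section~\ref{sec:tools} sets up the notation, and Section~\ref{sec:nec} proves the necessary condition. Section~\ref{sec:suff} contains the compactness argument and completes the proof of Theorem~\ref{thm:dyn}. Section~\ref{sec:rough} deals with rough dampings. It uses a weighted estimate proved in Appendix~\ref{app:weight}. Examples are collected in Appendix~\ref{app:misc}.

\section{Wave packets and reduction of the problem to quasimodes}\label{sec:tools}

\subsection{Quasimodes}

We use the following criterion.

\begin{proposition}[{\cite[Proposition 2.3]{Pro25}}]\label{prop:qm}
Assume \eqref{eq:V} and $b\not\equiv0$. Then \eqref{eq:wave} fails to be uniformly stable if and only if there are $\lambda_n\to+\infty$ and $u_n\in\dom P$ with $\norm{u_n}=1$, $\norm{(P-\lambda_n^2)u_n}=o(\lambda_n)$ and $\norm{bu_n}\to0$.
\end{proposition}

In \cite{Pro25} the last condition has the equivalent form $\jap{u_n,bu_n}\to0$. Neither this criterion nor our hypotheses change when $b$ is multiplied by a positive constant, so from now on $0\le b\le1$. In Sections~\ref{sec:tools}--\ref{sec:rough}, confinement is used only through Proposition~\ref{prop:qm} and the results quoted from \cite{Pro25}. The statements about quasimodes hold for $V=0$ as well.

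\subsection{Rescaling}

For large $\lambda$ set
\[
W(x)=\lambda^{-1}V(x/\sqrt\lambda),\quad a(x)=b(x/\sqrt\lambda),\quad H=W-\tfrac12\Delta,\quad h(x,\xi)=W(x)+\tfrac12|\xi|^2.
\]
A unitary dilation takes $P$ to $\lambda H$. The sequences of Proposition~\ref{prop:qm} become sequences $v=v_n$ such that
\begin{equation}\label{eq:undamped}
\norm v=1,\qquad f:=(H-\lambda)v\to0,\qquad av\to0\qquad\text{in }L^2.
\end{equation}
We call these \emph{undamped quasimodes}, and we often omit the index $n$.

Let $\cR(x,y)=W(x+y)-W(x)-\nabla W(x)\cdot y$. For every fixed $L$,
\begin{equation}\label{eq:remainder}
\sup_{W(x)\le3\lambda,\ |y|\le L}|\cR(x,y)|\to0,\qquad\eps=\eps(\lambda):=\sup_{W\le3\lambda}|\nabla W|=o(\lambda).
\end{equation}
The first statement follows from Assumption~\ref{ass} applied at $2\lambda$. For the second, take $y$ of length $L$ opposite to $\nabla W(x)$. Then $0\le W(x+y)\le3\lambda-L|\nabla W(x)|+o(1)$, and $L$ is arbitrary. If $V$ is strictly sub-quartic, we even have $\eps\to0$.

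Write $\Phi_t(z)=(x_t,\xi_t)$ for the Hamiltonian flow of $h$, where $z=(x,\xi)$. It preserves $h$ and the measure $dz=(2\pi)^{-d}dx\,d\xi$. Its trajectories are the curves $(\sqrt\lambda\,x^{t/\lambda},\xi^{t/\lambda}/\sqrt\lambda)$. Points of the shell
\[
\Sigma=\{|h-\lambda|\le\lambda/2\}
\]
correspond to energies $p=\mu^2$ with $\lambda/2\le\mu\le2\lambda$. Thus \eqref{DSC} gives, for large $\lambda$, with new constants and $I=(-T,T)$,
\begin{equation}\label{eq:dsc}
\int_I\int_{B_R}a(x_t+y)\,dy\,dt\ge c\qquad\text{for all }z\in\Sigma.
\end{equation}
Likewise (ISC) gives, for all $z\in\Sigma$,
\begin{equation}\label{eq:isc}
\bigl|\{t\in I:\ B_R(x_t)\text{ contains a ball of radius $\delta$ where }a\ge\delta\text{ a.e.}\}\bigr|\ge\delta.
\end{equation}

\subsection{Moving frames}

Let $\tau_z$ be the unitary operator whose adjoint is $\tau_z^*g(y)=e^{-i\xi\cdot y}g(x+y)$. For $g,\psi\in L^2$ and bounded measurable $r$, Plancherel's theorem in $\xi$ gives
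\begin{equation}\label{eq:moyal}
\int|\jap{r(x,\cdot)\tau_z^*g,\psi}|^2\,dz=\iint|r(x,y)g(x+y)\psi(y)|^2\,dx\,dy.
\end{equation}
Let $(e_\alpha)$ be the Hermite basis, and let $\cH^s$ be the space of tempered distributions with $\norm w_{\cH^s}^2=\sum_\alpha(1+|\alpha|)^s|\jap{w,e_\alpha}|^2<\infty$. Fix $N=d+1$. Summing \eqref{eq:moyal} over $\psi=e_\alpha$, we get
\begin{equation}\label{eq:HS}
\int\norm{r(x,\cdot)\tau_z^*g}_{\cH^{-N}}^2\,dz\le C\norm r_\infty^2\norm g^2.
\end{equation}

For a function $U$ on $I\times\R^d$, define
\[
[U]_z(t)=e^{-iS_z(t)}\tau_{\Phi_t(z)}^*U(t),\qquad S_z(t)=\int_0^t\bigl(\tfrac12|\xi_s|^2-W(x_s)\bigr)ds.
\]
Hamilton's equations give the exact identities
\begin{equation}\label{eq:frame}
[(i\partial_t-H)U]_z=\bigl(i\partial_t+\tfrac12\Delta-\cR(x_t,\cdot)\bigr)[U]_z,\qquad[aU]_z=a(x_t+\cdot)[U]_z.
\end{equation}
Set $X=L^2(I;\cH^{-N})$. Since $\Phi_t$ preserves $dz$, \eqref{eq:HS} yields
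\begin{equation}\label{eq:X}
\int\norm{r(x_t,\cdot)[U]_z}_X^2\,dz\le C\norm r_\infty^2\norm U_{L^2(I\times\R^d)}^2.
\end{equation}
We shall also use
\begin{equation}\label{eq:conj}
\tau_z^*(H-h(z))\tau_z\psi=-\tfrac12\Delta\psi-i\xi\cdot\nabla\psi+\bigl(W(x+\cdot)-W(x)\bigr)\psi.
\end{equation}
Fix once and for all a real function $\phi\in C_c^\infty(B_1)$ with $\norm\phi=1$.

\begin{lemma}[Mass near the energy shell]\label{lem:shell}
Let $v$ satisfy \eqref{eq:undamped} and let $Q(z)=|\jap{\tau_z^*v,\phi}|^2$. Then $\int Q\,dz=1$ and $\int_\Sigma Q\,dz\ge\frac12-o(1)$.
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:moyal}. Since $\int W|v|^2\le\jap{Hv,v}=\lambda+o(1)$, we have $\int_{W\le2\lambda}|v|^2\ge\frac12-o(1)$. By \eqref{eq:remainder}, $W\le3\lambda$ within distance $1$ of $\{W\le2\lambda\}$. Hence \eqref{eq:moyal} gives $\int_{W(x)\le3\lambda}Q\,dz\ge\frac12-o(1)$.

On $\{W(x)\le3\lambda\}\setminus\Sigma$ we have $|h-\lambda|\ge\lambda/2$ and $|\xi|^2\le6|h-\lambda|$. Write
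\[
(h(z)-\lambda)\jap{v,\tau_z\phi}=\jap{f,\tau_z\phi}-\jap{v,(H-h(z))\tau_z\phi}
\]
and divide by $h-\lambda$. By \eqref{eq:conj}, \eqref{eq:moyal} and \eqref{eq:remainder}, the $L^2(dz)$ norm of $\jap{v,\tau_z\phi}$ on this set is $O(\lambda^{-1/2}+\eps/\lambda)=o(1)$.
\end{proof}

\section{Necessary condition: Proof of Theorem~\ref{thm:dyn}(1)}\label{sec:nec}

We turn the resolvent estimate into a time-dependent one, as in \cite{BZw04,Mil05}, and test it on a travelling wave packet.

Assume \eqref{eq:wave} is uniformly stable, so that $b\not\equiv0$. By Proposition~\ref{prop:qm}, we have $\norm u\le C\mu^{-1}\norm{(P-\mu^2)u}+C\norm{bu}$ for large $\mu$. Rescaling with $\mu^2=\lambda E$ gives
\[
\norm v\le C\norm{(H-E)v}+C\norm{av}\qquad\text{if }|E-\lambda|\le\lambda/2.
\]
For the other real $E$, the triangle inequality gives $\norm v\le2\lambda^{-1}(\norm{(H-E)v}+\norm{(H-\lambda)v})$. Apply these bounds to the Fourier transform in time of $U\in C_c^1(\R;\dom H)$. With norms in $L^2(\R^{1+d})$, we obtain
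\begin{equation}\label{eq:timedep}
\norm U\le C_0\bigl(\norm{(i\partial_t-H)U}+\norm{aU}+\lambda^{-1}\norm{(H-\lambda)U}\bigr).
\end{equation}

Fix a non-zero $\chi\in C_c^\infty(-1,1)$. For $h(z)=\lambda$ and $T,R\ge1$, define $U$ by
\[
[U]_z(t,y)=\chi(t/T)R^{-d/2}\phi(y/R).
\]
By \eqref{eq:frame}, \eqref{eq:conj} and \eqref{eq:remainder}, for fixed $T,R$ and uniformly in $z$,
\[
\norm{(i\partial_t-H)U}\le\bigl(CT^{-1}+CR^{-2}+o(1)\bigr)\norm U,\qquad\norm{(H-\lambda)U}=o(\lambda)\norm U.
\]
Choose $T$ and $R$ large. Then \eqref{eq:timedep} gives $\norm U\le2C_0\norm{aU}$ for large $\lambda$. Since $a^2\le a$, the average $\fint_{-T}^T\fint_{B_R}a(x_t+y)\,dy\,dt$ has a positive lower bound, uniformly on $\{h=\lambda\}$. In the original variables this is \eqref{DSC}.\qed

\section{Sufficient condition: End of the proof of Theorem~\ref{thm:dyn}}\label{sec:suff}

\subsection{Selection of a trajectory}

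Consider a sequence of non-negative $C^2$ potentials $W_n$, with the associated objects of Section~\ref{sec:tools}. Let $U_n\in C(\bar I;L^2)$, let $Z_n\subset\R^{2d}$ be measurable, and put
\[
G_n(z)=\int_I|\jap{[U_n]_z(t),\phi}|^2\,dt.
\]
We call $(U_n,Z_n)$ \emph{admissible} if:
\begin{itemize}
\item $U_n$ is bounded and $F_n:=(i\partial_t-H_n)U_n\to0$ in $L^2(I\times\R^d)$;
\item $\cR_n(x_t,y)\to0$ uniformly for $z\in Z_n$, $t\in I$ and $y$ in any compact set;
\item $\int_{Z_n}G_n\,dz\ge c_0$ for some $c_0>0$ and all large $n$.
\end{itemize}
If $v$ satisfies \eqref{eq:undamped}, then $(e^{-i\lambda t}v,\Sigma)$ is admissible. Indeed $G(z)=\int_IQ(\Phi_tz)\,dt$, so this follows from \eqref{eq:remainder} and Lemma~\ref{lem:shell}.

By a \emph{free wave} we mean $w(t)=e^{it\Delta/2}w_0$ with $w_0\in\mathcal S'(\R^d)$.

\begin{proposition}[Compactness along good trajectories]\label{prop:select}
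Let $(U_n,Z_n)$ be admissible, and let $\Pi_n\ge0$ be bounded in $L^1(dz)$. There are a constant $C_1$ and sets $Z_n'\subset Z_n$ such that, for large $n$,
\[
\int_{Z_n'}G_n\,dz\ge c_0/2,\qquad\Pi_n<C_1G_n\quad\text{on }Z_n',
\]
and the following holds. For any $z_n\in Z_n'$, every subsequence of
\[
w_n=G_n(z_n)^{-1/2}[U_n]_{z_n}
\]
has a further subsequence converging to a non-zero free wave $w$. The convergence is strong in $L^2(I;\cH^{-N-1})$, and $\jap{w_n(t),\psi}\to\jap{w(t),\psi}$ uniformly on $I$ for each $\psi\in C_c^\infty(\R^d)$.
\end{proposition}

\begin{proof}
Choose $L_n\to\infty$ and $\delta_n\to0$ such that $|\cR_n(x_t,y)|\le\delta_n$ for $z\in Z_n$, $t\in I$ and $|y|\le L_n$. Put
\[
r_n=\cR_n\one_{\{|\cR_n|\le\delta_n\}},\qquad E_{n,z}=[F_n]_z+r_n(x_t,\cdot)[U_n]_z.
\]
By \eqref{eq:X}, $\int\norm{E_{n,z}}_X^2\,dz\le\eta_n$ for some positive $\eta_n\to0$. The function
\[
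\Theta_n(z)=\norm{[U_n]_z}_X^2+\eta_n^{-1}\norm{E_{n,z}}_X^2+\Pi_n(z)
\]
therefore has integral at most a constant $C$. Let $C_1=2C/c_0$ and $Z_n'=\{z\in Z_n:\Theta_n<C_1G_n\}$. The integral of $G_n$ over $Z_n\setminus Z_n'$ is at most $C/C_1=c_0/2$.

Let $z_n\in Z_n'$. Then $w_n$ is bounded in $X$, and we may assume that it converges weakly to $w\in X$. By \eqref{eq:frame}, $(i\partial_t+\frac12\Delta)w_n$ agrees on $I\times B_{L_n}$ with a sequence tending to $0$ in $X$. So $w$ solves the free equation. Being in $X$, it is a free wave.

For $\psi\in C_c^\infty$, the equation shows that $\jap{w_n,\psi}$ is bounded in $H^1(I)$ for large $n$. It therefore converges uniformly. In particular $\int_I|\jap{w,\phi}|^2\,dt=1$, so $w\ne0$. By density, $\jap{w_n,e_\alpha}\to\jap{w,e_\alpha}$ in $L^2(I)$ for every $\alpha$. Together with the bound in $X$, this gives strong convergence in $L^2(I;\cH^{-N-1})$.
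\end{proof}

\subsection{Unique continuation}

See \cite{BZh25} for an argument of the following kind on tori.

\begin{lemma}\label{lem:uc}
Let $w$ be a free wave, $J\subset\R$ a measurable set and $B$ an open ball. Suppose that $t\mapsto w(t)|_B$ belongs to $L^2(J;L^2(B))$ and vanishes on a subset of $J\times B$ of positive measure. Then $w=0$.
\end{lemma}

\begin{proof}
For $\operatorname{Im}\zeta<0$, the kernel $\mathcal K_\zeta(y)=(2\pi i\zeta)^{-d/2}e^{i|y|^2/(2\zeta)}$ of $e^{i\zeta\Delta/2}$ is a Schwartz function. The function $\Psi(\zeta,y)=(\mathcal K_\zeta*w_0)(y)$ is holomorphic in $\zeta$ and real analytic in $y$. For real $t$ we have $\Psi(t+\zeta,\cdot)=\mathcal K_\zeta*w(t)$.

Let $\zeta\to0$ non-tangentially. Then $|\mathcal K_\zeta(y)|\le C|\zeta|^{-d/2}e^{-c|y|^2/|\zeta|}$. Moreover $(1-\chi)\mathcal K_\zeta\to0$ in $\mathcal S$ for any cut-off $\chi$ equal to $1$ near $0$. Hence $\Psi(t+\zeta,y)\to0$ whenever $w(t)|_B\in L^2$ and $y\in B$ is a Lebesgue point of $w(t)$ with value $0$.

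By Fubini's theorem, for $y$ in a set of positive measure, this happens for a set of $t$ of positive measure. The Luzin--Privalov theorem \cite[Chapter III]{Koo98} states that a holomorphic function in a half-plane with non-tangential limit $0$ on a boundary set of positive measure is identically zero. So $\Psi(\cdot,y)=0$ for these $y$, and $\Psi=0$ by analyticity. Taking $\zeta=-i$ gives $e^{-|\xi|^2/2}\widehat{w_0}=0$, hence $w_0=0$.
\end{proof}

\subsection{Conclusion}

\begin{proposition}\label{prop:core}
Let $(U_n,Z_n)$ be admissible. Let $0\le a_n\le1$ satisfy \eqref{eq:isc} for all $z\in Z_n$, with $R,\delta$ independent of $n$. Then $a_nU_n$ does not tend to $0$ in $L^2(I\times\R^d)$.
\end{proposition}

\begin{proof}
Suppose it does. We may replace $a_n$ by the indicator of $\{a_n\ge\delta\}$. Apply Proposition~\ref{prop:select} with
\[
\Pi_n(z)=\bigl(\norm{a_nU_n}^2+1/n\bigr)^{-1}\norm{[a_nU_n]_z}_X^2,
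\]
which is bounded in $L^1$ by \eqref{eq:X}. For any $z_n\in Z_n'$ we get, along a subsequence, $w_n\to w\ne0$ and $a_n(x_t+\cdot)w_n\to0$ in $X$.

There is a finite family of balls of radius $\delta/2$ such that each ball of radius $\delta$ in $B_R$ contains one of them. After extraction, \eqref{eq:isc} thus provides a fixed ball $B$ and sets $J_n\subset I$ with $|J_n|\ge c>0$, such that $a_n(x_t+\cdot)=1$ a.e.\ on $B$ for $t\in J_n$. Let $g$ be a weak-$*$ limit of $\one_{J_n}$. Then $g\ge0$ and $\int g\ge c$. For $\psi\in C_c^\infty(B)$,
\[
\int_Ig\,|\jap{w,\psi}|^2\,dt=\lim_n\int_{J_n}|\jap{a_n(x_t+\cdot)w_n,\psi}|^2\,dt=0.
\]
Using a countable dense family of such $\psi$, we find that $w(t)|_B=0$ for almost every $t\in\{g>0\}$. This contradicts Lemma~\ref{lem:uc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}\textup{(2)} and \textup{(3)}]
Under (ISC), Proposition~\ref{prop:core} applied to $(e^{-i\lambda t}v,\Sigma)$ shows that no undamped quasimode exists. Proposition~\ref{prop:qm} gives (2).

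For (3), it remains to see that \eqref{DSC} implies (ISC) when $b$ is tame. By \eqref{DSC}, the average of $b$ on $B_{R/\sqrt\lambda}(x^t)$ is at least $c$ for a set of times $|t|\le T/\lambda$ of measure at least $c/\lambda$. For such $t$, cover this ball by a bounded number of balls centered in it, of radius $r=1/(2\sqrt\lambda)$. On one of them the average of $b$ is at least a fixed $c'>0$. At its center $V\le2\lambda^2$ by \eqref{eq:remainder}, so $\ell\ge r$ there. Tameness provides the ball required in (ISC), with $R+1$ in place of $R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:schr}]
By time translation it suffices to treat $I=(-T,T)$. If the inequality fails, there are normalized $u_n$ such that $U_n=e^{it\Delta/2}u_n$ satisfies $\one_\Omega U_n\to0$ in $L^2(I\times\R^d)$. Take $W_n=0$ and $Z_n=\R^{2d}$. Then $\int G_n\,dz=2T$ by \eqref{eq:moyal}, so $(U_n,Z_n)$ is admissible. This contradicts Proposition~\ref{prop:core}.
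\end{proof}

\section{Rough dampings: Proof of Theorem~\ref{thm:geom}}\label{sec:rough}

Recall that \eqref{UGCC} and \eqref{TPC} are now together equivalent to \eqref{DSC}. Necessity and case (1) follow from Theorem~\ref{thm:dyn}. In cases (2) and (3) we assume \eqref{eq:dsc}, take an undamped quasimode $v$, and seek a contradiction. We have $\eps\to0$. With $q=2(\lambda-W)$, the equation reads
\begin{equation}\label{eq:helm}
-\Delta v-qv=2f.
\end{equation}
Trajectories are almost straight:
\begin{equation}\label{eq:straight}
|x_t-x-t\xi|+|\xi_t-\xi|=o(1)\qquad\text{uniformly for }z\in\Sigma\text{ and bounded }t.
\end{equation}

\subsection{Dimension one}

Let $J$ be an interval of length $2R$ with $\int_Ja\ge c'>0$. Then, with $C=C(R,c')$,
\begin{equation}\label{eq:ode}
\norm u_{L^2(J)}\le C\norm{au}_{L^2(J)}+C\norm{u''+\mu u}_{L^2(J)}\qquad\text{for all }\mu\ge-1.
\end{equation}
Indeed, the kernel $\sin(\sqrt\mu\,x)/\sqrt\mu$ is uniformly bounded for $|x|\le2R$. By Duhamel's formula we may thus assume $u''+\mu u=0$, and also that $u$ is real and normalized in $L^2(J)$. The measure of $\{|u|\le\eta\}\cap J$ tends to $0$ with $\eta$, uniformly in $u$ and $\mu$. This follows from compactness and analyticity for $|\mu|\le1$, and from the formula $u=A\sin(\sqrt\mu\,x+\theta)$ for $\mu\ge1$. Since $\{a\ge c'/(4R)\}\cap J$ has measure at least $c'/2$, we obtain \eqref{eq:ode}.

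Let $\chi$ be a fixed smooth function of $q$, equal to $1$ where $q\le-1/2$ and to $0$ where $q\ge-1/4$. Its $x$-derivative is $O(\eps)$. Testing \eqref{eq:helm} against $\chi^2v$ gives
\[
\tfrac14\norm{\chi v}^2\le C\norm f+\norm{(\partial_x\chi)v}^2\to0.
\]

Take $c'=c/(4T)$, with $c$ from \eqref{eq:dsc}. Let $\Omega$ be the union of the intervals $J=(x-R,x+R)$ such that $W(x)\le2\lambda$ and $\int_Ja\ge c'$. On each of them $q=q(x)+O(\eps)$. If $q(x)\le-1$, then $\chi=1$ on $J$. Otherwise \eqref{eq:ode} applies with $\mu=q(x)$. Every compact subset of $\Omega$ is covered by finitely many such intervals with overlap at most two. Therefore
\[
\norm{\one_\Omega v}\le C\bigl(\norm{\chi v}+\norm{av}+\norm f+\eps\bigr)\to0.
\]
On the other hand, for $z\in\Sigma$, \eqref{eq:dsc} shows that $B_R(x_t)\subset\Omega$ for a set of $t\in I$ of measure at least $c/(4R)$. So $\one_\Omega$ satisfies \eqref{eq:isc}, contradicting Proposition~\ref{prop:core}. This proves case (2).

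\subsection{Dimension two}

For $k\ge1$, let $\norm g_k^2$ be the supremum of $\fint|g|^2$ over all rectangles with sides $1$ and $k$, in any position and direction. Let $(\Delta_j)_{j\ge0}$ be a Littlewood--Paley decomposition, with $\Delta_0$ at frequencies $|\eta|\le2$ and $\Delta_j$ at frequencies $2^{j-1}\le|\eta|\le2^{j+1}$. The next estimate is proved in Appendix~\ref{app:weight}.

\begin{lemma}[Weighted estimate]\label{lem:weight}
Let $k$ be large and $\cL=-\frac12(\Delta+k^2)$. Let $Y:\R^2\to\R$ be $1$-Lipschitz with $|Y|\le k$, and write $\tnorm v^2=\norm v^2+\norm{(\cL+Y)v}^2$. For all $v\in H^2(\R^2)$ and all bounded $g\ge0$,
\[
\int g|v|^2\le C\sum_{j\ge0}\norm{\Delta_jg}_k\,\tnorm v^2+C\norm g_\infty\norm{(|D|-k)v}^2,
\]
where $D=-i\nabla$ and $C$ is an absolute constant.
\end{lemma}

\medskip\noindent\emph{Step 1: localization to one wave number.}
The function $\varrho=(1+\max(q,0))^{1/2}$ is $\eps$-Lipschitz. Testing \eqref{eq:helm} against $\varrho^{-2}v$ gives
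\[
\norm{\varrho^{-1}\nabla v}^2\le1+2\norm f+2\eps\norm{\varrho^{-1}\nabla v},
\]
so $\varrho^{-1}\nabla v$ is bounded in $L^2$. Choose $L=L_n\to\infty$ with $L\eps\to0$. The radius $L\varrho$ is slowly varying. Hence there is a partition of unity $\sum\chi_i^2=1$ with bounded overlap, where $\chi_i$ is supported in a ball $B_{L\varrho(y_i)}(y_i)$ and $|\partial^\alpha\chi_i|\le C_\alpha(L\varrho)^{-|\alpha|}$; see \cite[Section 1.4]{Hor90}. We have $\sum\norm{\chi_iv}^2=1$ and
\[
\sum_i\bigl(\norm{(H-\lambda)\chi_iv}^2+\norm{a\chi_iv}^2\bigr)\le C\norm f^2+CL^{-2}+\norm{av}^2\to0.
\]
So one of the $\chi_iv$, once normalized, is again an undamped quasimode. We rename it $v$.

Its support contains a point $x_*$ with $q(x_*)\ge-1$, since otherwise $\jap{(H-\lambda)v,v}\ge1/2$. Put $k=\varrho(x_*)=O(\sqrt\lambda)$. Then $\supp v\subset B_{3Lk}(x_*)$. By a continuity argument,
\[
|W-W(x_*)|\le4\eps Lk=o(k)\qquad\text{on }\cB:=\overline{B_{4Lk}(x_*)}.
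\]

Suppose $k$ is bounded along a subsequence. Then $(-\Delta-q(x_*))v\to0$, so $v$ is within $o(1)$ of functions with spectrum in a fixed ball. For $x\in\cB$ we have $(x,0)\in\Sigma$. By \eqref{eq:dsc} and \eqref{eq:straight}, the function $a'=\max(a,\one_{\R^2\setminus\cB})$ has a uniformly positive integral on all balls of radius $R+1$. For such weights and such spectra, the Logvinenko--Sereda theorem \cite{Kov01} gives $\norm u\le C\norm{a'u}$ with a uniform constant. This contradicts $a'v=av\to0$.

Thus $k\to\infty$. Define $Y=W-\lambda+k^2/2$ on $\cB$, and extend it by composing with the nearest point projection onto $\cB$. Then $Y$ is $\eps$-Lipschitz, $\norm Y_\infty=o(k)$ and $(\cL+Y)v=f$. In particular
\begin{equation}\label{eq:annulus}
\norm{(|D|-k)v}\le2k^{-1}\norm{\cL v}\to0.
\end{equation}

\medskip\noindent\emph{Step 2: regularization of the damping.}
For $0<s\le1$, denote by $a^{(s)}$ the convolution of $a$ in space with $s^{-2}\phi^2(\cdot/s)$. We claim that
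\begin{equation}\label{eq:tail}
\lim_{s\to0}\ \limsup_{n\to\infty}\norm{a^{(s)}v}=0.
\end{equation}
Consider a $1\times k$ rectangle with center $x\in\cB$ and long direction $\nu$. The point $(x,k\nu)$ has energy $h=\lambda+Y(x)\sim\lambda$. Apply \eqref{eq:omega} to its trajectory and use \eqref{eq:straight}. For large $n$ and all $y$, the average of $|a(\cdot+y)-a|^2$ on the rectangle is at most $C\omega(2|y|)^2$.

Let $g=\vartheta\,|a-a^{(s)}|^2$, where $\vartheta=\max(0,1-\operatorname{dist}(\cdot,\supp v))$. By Minkowski's inequality,
\[
\norm g_k\le C\omega(2s),\qquad\norm{g(\cdot+y)-g}_k\le C\bigl(|y|+\omega(2|y|)\bigr).
\]
The first bound gives $\norm{\Delta_jg}_k\le C\omega(2s)$ for all $j$. For $j\ge1$ the kernel of $\Delta_j$ has mean zero, so the second gives
\[
\norm{\Delta_jg}_k\le C\int\bigl(|y|+\omega(2|y|)\bigr)\,4^j\jap{2^jy}^{-5}\,dy.
\]
The right-hand side is independent of $n$ and $s$, and it is summable in $j$ by the Dini condition. Hence $\sum_j\norm{\Delta_jg}_k\to0$ as $s\to0$, uniformly for large $n$. Now \eqref{eq:tail} follows from Lemma~\ref{lem:weight}, \eqref{eq:annulus} and $av\to0$.

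\medskip\noindent\emph{Step 3: good trajectories.}
The $\xi$-marginal of $Q$ is, up to a constant, the convolution of $|\hat v|^2$ with $|\hat\phi|^2$. By \eqref{eq:annulus} we can fix $M$ so that $Q$ has mass at most $1/4$ in $\{||\xi|-k|>M\}$ for large $n$. Put
\[
U_n=e^{-i\lambda t}v,\qquad Z_n=\Sigma\cap\{||\xi|-k|\le M+1\}.
\]
By Lemma~\ref{lem:shell} and \eqref{eq:straight}, this pair is admissible. By \eqref{eq:tail}, there are $s_i\to0$ and $i_n\to\infty$ such that $\norm{a^{(s_i)}v_n}^2\le4^{-i}$ for $1\le i\le i_n$. Let $Z_n'$ be given by Proposition~\ref{prop:select} with
\[
\Pi_n(z)=\sum_{1\le i\le i_n}2^i\norm{[a^{(s_i)}U_n]_z}_X^2.
\]

Take any $z_n\in Z_n'$ and any measurable $J_n\subset I$. After extraction, $w_n\to w\ne0$, and $\beta_n(t,y)=\one_{J_n}(t)a(x_t+y)$ converges weak-$*$ to some $\beta\ge0$. For fixed $i$ and $\psi\in C_c^\infty(I\times\R^2)$, the functions $\beta_n^{(s_i)}\psi$ converge weakly in $L^2(I;\cH^{N+1})$. Since $w_n$ converges strongly in the dual space, $\beta_n^{(s_i)}w_n\to\beta^{(s_i)}w$ as distributions. The bound $\Pi_n<C_1G_n$ then gives
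\begin{equation}\label{eq:product}
\norm{\beta^{(s_i)}w}_X^2\le C_12^{-i}\qquad\text{for all }i.
\end{equation}
As $w$ is only a distribution, we cannot yet conclude that it vanishes where $\beta>0$. The next two steps produce a trajectory for which $\beta$ does not depend on $y$.

\medskip\noindent\emph{Step 4: the damping is small where one packet dominates.}
Fix $R',\Lambda>0$ and let $m(x)=\int_{B_{2R'+2}(x)}|v|^2$. Define
\[
\mathcal D_\Lambda(z)=\int_I\int_{B_{R'}}\bigl(a\one_{\{m<\Lambda G_n(z)\}}\bigr)(x+t\xi+y)\,dy\,dt.
\]
We claim that
\begin{equation}\label{eq:dominant}
\sup_{Z_n'}\mathcal D_\Lambda\to0\qquad\text{as }n\to\infty.
\end{equation}
If not, take $z_n\in Z_n'$ with $\mathcal D_\Lambda(z_n)\ge c>0$ along a subsequence. Put $B=B_{R'+1}$ and
\[
J_n=\{t\in I:\norm{w_n(t)}_{L^2(B)}^2\le\Lambda\}.
\]
By \eqref{eq:straight}, the integrand of $\mathcal D_\Lambda(z_n)$ vanishes for $t\notin J_n$, and the limit $\beta$ of Step 3 satisfies $\iint_{I\times B}\beta\ge c$.

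Let $J$ be the set of times belonging to infinitely many $J_n$. Then $\beta=0$ a.e.\ outside $J\times\R^2$. For $t\in J$ we have $\norm{w(t)}_{L^2(B)}^2\le\Lambda$, because $w_n(t)\to w(t)$ as distributions. So $\beta^{(s_i)}w\to\beta w$ in $L^2(I\times B)$ by dominated convergence, and \eqref{eq:product} gives $\beta w=0$ on $J\times B$. Lemma~\ref{lem:uc} forces $w=0$, a contradiction.

\medskip\noindent\emph{Step 5: orthogonality between directions.}
Let $\psi$ be a first-order $y$-derivative of a function in $C_c^\infty(I\times B_{R'})$, and set
\[
\gamma[g](z)=\iint\psi(t,y)\,g(x+t\xi+y)\,dy\,dt.
\]
For fixed $\xi$, this is a Fourier multiplier in $x$ whose symbol has squared modulus at most $C|\eta|\jap{\eta\cdot\xi}^{-2}$. In the plane, for every $r>0$,
\[
\int_0^{2\pi}\frac{r\,d\theta}{1+r^2|\eta|^2\cos^2\theta}\le\frac{2\pi}{|\eta|}.
\]
Integrating over the annulus $||\xi|-k|\le M+1$, we get $\int_{Z_n}|\gamma[g]|^2\,dz\le C\norm g^2$.

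For $\alpha>0$ let $S_\alpha=Z_n'\cap\{G_n>\alpha\}$, and split $a=a\one_{\{m\ge\Lambda\alpha\}}+a\one_{\{m<\Lambda\alpha\}}$. The last bound applies to the first part. On $S_\alpha$, the second part contributes at most $C\mathcal D_\Lambda$ to $|\gamma[a]|$. Hence
\[
\int_{S_\alpha}|\gamma[a]|^2\,dz\le C\,|\{m\ge\Lambda\alpha\}|+C\int_{S_\alpha}\mathcal D_\Lambda^2\,dz.
\]
Integrate in $\alpha$. Since $\int m$ and $\int G_n\,dz$ are bounded,
\[
\int_{Z_n'}G_n|\gamma[a]|^2\,dz\le C\Lambda^{-1}+C\sup_{Z_n'}\mathcal D_\Lambda^2.
\]
Here $C$ does not depend on $\Lambda$. By \eqref{eq:dominant}, the left-hand side tends to $0$.

\medskip\noindent\emph{Step 6: conclusion.}
Let $(\psi_l)$ enumerate the first-order $y$-derivatives of a countable dense subset of $C_c^\infty(I\times\R^2)$, with associated operators $\gamma_l$. Put
\[
\Xi_n=\sum_l2^{-l}(1+\norm{\psi_l}_{L^1})^{-2}|\gamma_l[a]|^2.
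\]
Step 5 gives $\int_{Z_n'}G_n\Xi_n\,dz\to0$, while $\int_{Z_n'}G_n\,dz\ge c_0/2$. So there are $z_n\in Z_n'$ with $\Xi_n(z_n)\to0$.

Apply Step 3 to these points with $J_n=I$. By \eqref{eq:straight}, $\iint\beta\psi_l=0$ for all $l$, so $\beta=\beta(t)$. By \eqref{eq:dsc}, $\beta\ne0$. Now $\beta^{(s_i)}=\beta$, and \eqref{eq:product} gives $\beta(t)w(t)=0$ for almost every $t$. A free wave which vanishes at one time is zero. This contradiction proves case (3), and Theorem~\ref{thm:geom}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:torus}]
The criterion of Proposition~\ref{prop:qm} also holds on $\T^d$ with $P=-\frac12\Delta$; see \cite{AL14,BG20}. If stability fails, lift the corresponding $u_n$ to $\R^d$ and multiply by $\phi(x/n)$. Since $\norm{\nabla u_n}_{L^2(\T^d)}=O(\lambda_n)$, the commutator has relative size $O(\lambda_n/n)$. After normalization and rescaling we get an undamped quasimode on $\R^d$ with $V=0$. The condition of Burq and G\'erard implies \eqref{DSC} for $V=0$. Such a quasimode was excluded in Section~\ref{sec:suff} in the tame case, and just above in the Dini case.
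\end{proof}

\appendix

\section{A weighted estimate in the plane}\label{app:weight}

We prove Lemma~\ref{lem:weight}. For $\theta\in C_c^\infty(\R^2)$ and $K\ge1$, let $v_\xi=\theta((D-\xi)/K)v$. This is the convolution of $v$ with $e^{i\xi\cdot y}K^2\check\theta(Ky)$. In its commutator with $Y$, the kernel acquires the factor $Y(x)-Y(x-y)$, of size at most $|y|$. Young's inequality gives $\tnorm{v_\xi}\le C\tnorm v$, and Plancherel's theorem in $\xi$ gives
\begin{equation}\label{eq:windows}
\int|v_\xi|^2\frac{d\xi}{K^2}=(2\pi K)^2\,|\check\theta(K\cdot)|^2*|v|^2,\qquad\int\tnorm{v_\xi}^2\frac{d\xi}{K^2}\le C\tnorm v^2.
\end{equation}
From now on $\theta\ge0$ is even, supported in $B_3$ and equal to $1$ on $B_2$.

\medskip\noindent\emph{Step 1: slowly varying weights.}
Suppose $\Gamma\ge0$ satisfies $\Gamma(x)\le C\Gamma(x')$ for $|x-x'|\le1$, and $u$ has spectrum in $\{||\eta|-k|\le k/2\}$. We claim that
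\begin{equation}\label{eq:GO}
\int\Gamma|u|^2\le C\norm\Gamma_k\tnorm u^2.
\end{equation}
Take $K=1$. Since $\Gamma\le C\,\Gamma*|\check\theta|^2$, by \eqref{eq:windows} it suffices to treat each $u_\xi$, where $|\xi|$ is comparable to $k$. The function $\tilde u=e^{-i\xi\cdot x}u_\xi$ satisfies
\[
-i\xi\cdot\nabla\tilde u+\bigl(Y+\tfrac12|\xi|^2-\tfrac12k^2\bigr)\tilde u=\tilde f:=e^{-i\xi\cdot x}(\cL+Y)u_\xi+\tfrac12\Delta\tilde u.
\]
As $\tilde u$ has spectrum in $B_3$, we have $\norm{\tilde f}\le C\tnorm{u_\xi}$. The coefficient in parentheses is real, so
\[
|\tilde u(x)|^2\le2\int_0^1\bigl(|\tilde u|^2+|\tilde f|^2\bigr)(x+t\xi)\,dt.
\]
Together with $\int_0^1\Gamma(x-t\xi)\,dt\le C\norm\Gamma_k$, this proves \eqref{eq:GO}.

\medskip\noindent\emph{Step 2: a bilinear estimate.}
This is a form of the classical $L^4$ argument for the circle \cite{Fef73}. Let $2\le K\le k/100$ and $\norm F_*^2=\norm F^2+K^{-2}\norm{\cL F}^2$. If $g_0\in L^2$ has spectrum in $\{K/4\le|\eta|\le3K\}$, then
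\begin{equation}\label{eq:bilinear}
\Bigl|\int g_0|F|^2\Bigr|\le C(K/k)^{1/2}\norm{g_0}\,\norm F_*^2.
\end{equation}
To see this, put $A_\pm=|\zeta\pm\eta/2|^2-k^2$. By Plancherel's theorem and Cauchy--Schwarz, it suffices to show that, for $\eta$ as above,
\[
\int\jap{A_+/K}^{-2}\jap{A_-/K}^{-2}\,d\zeta\le CK/k.
\]
Let $\zeta_\parallel$ and $\zeta_\perp$ be the components of $\zeta$ along and across $\eta$. Then
\[
A_+-A_-=2|\eta|\zeta_\parallel,\qquad\tfrac12(A_++A_-)=|\zeta|^2+\tfrac14|\eta|^2-k^2.
\]
Where both $|A_\pm|\le k|\eta|/4$, it follows that $|\zeta_\parallel|\le k/4$ and $|\zeta_\perp|\ge k/2$. There the map $\zeta\mapsto(A_+,A_-)$ is at most two-to-one, with Jacobian $4|\eta||\zeta_\perp|\ge kK/2$. This region contributes $O(K/k)$. Elsewhere one factor is $O(k^{-2})$ and the other has integral $O(K)$.

\medskip\noindent\emph{Step 3: frequency decomposition.}
Split $v$ into a bounded number of pieces by smooth cut-offs in $D/k$. One piece has spectrum at distance at least $ck$ from the circle $|\eta|=k$, and is controlled by the last term of the lemma. Each of the others has spectrum in a ball of radius $k/400$ centered on the circle. Since $g\ge0$, we may assume that $v$ is one of them. Then only $j=0$ and the $j\ge1$ with $K:=2^j\le k/100$ contribute to $\int g|v|^2$.

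For $j=0$, apply \eqref{eq:GO} with $\Gamma^2=|\Delta_0g|^2*\jap\cdot^{-4}$, which satisfies $|\Delta_0g|\le C\Gamma$. For $j\ge1$, the first identity in \eqref{eq:windows} gives
\[
\int\Delta_jg\,|v|^2=\int\Bigl(\int g'|v_\xi|^2\,dx\Bigr)\frac{d\xi}{K^2},\qquad g'=\bigl((\theta*\theta)(D/K)\bigr)^{-1}\Delta_jg.
\]
Since $\theta*\theta>0$ on $B_4$, we have $\norm{g'}_k\le C\norm{\Delta_jg}_k$ and $\norm{g'}_\infty\le C\norm g_\infty$. The $\xi$ with $||\xi|-k|\ge4K$ contribute at most $CK^{-2}\norm g_\infty\norm{(|D|-k)v}^2$, which is summable in $j$.

Let $v_\xi^0=v_\xi$, and define $v_\xi^1,v_\xi^2$ in the same way with $\eta_1\theta(\eta)$ and $\eta_2\theta(\eta)$ in place of $\theta(\eta)$. By \eqref{eq:windows}, it remains to prove that
\begin{equation}\label{eq:goal}
\Bigl|\int g'|v_\xi|^2\Bigr|\le C\norm{g'}_k\sum_{\alpha=0}^2\tnorm{v_\xi^\alpha}^2\qquad\text{when }||\xi|-k|\le4K.
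\end{equation}

\medskip\noindent\emph{Step 4: localization to rectangles.}
Choose coordinates in which $\xi/|\xi|=\nu:=(1,0)$. Then $|(D-k\nu)v_\xi|\le CK\sum_\alpha|v_\xi^\alpha|$. Let $Ax=(Kx_1/k,x_2)$. Fix a real Schwartz function $\chi$ with spectrum in $B_{1/4}$ and $\int\chi^3=1$. For $y\in\R^2$ put
\[
\chi_y(x)=\chi(A(x-y)),\qquad F_y(x)=\chi_y(x)\exp\Bigl(\frac ik\int_0^{x_1}Y(s,y_2)\,ds\Bigr)v_\xi(x).
\]
In computing $\cL F_y$, write $\nabla v_\xi=ik\nu v_\xi+i(D-k\nu)v_\xi$. The derivative of the phase produces the term $Y(x_1,y_2)F_y$. It cancels the term $-YF_y$ coming from $\cL v_\xi$, up to an error at most $|x_2-y_2||F_y|$. The first two derivatives of the phase are bounded, and $k\partial_1\chi_y$ has size $K$. Therefore
\[
\norm{F_y}_*^2\le C\int\jap{A(x-y)}^{-8}E(x)\,dx,\qquad E=\sum_\alpha|v_\xi^\alpha|^2+K^{-2}|(\cL+Y)v_\xi|^2.
\]
Define $\Gamma(y)^2=\frac Kk\int|g'(x)|^2\jap{A(x-y)}^{-4}\,dx$. Then
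\[
\Gamma(y)\le C\jap{A(x-y)}^2\Gamma(x),\qquad\norm\Gamma_k\le C\norm{g'}_k,\qquad\norm\Gamma_\infty\le C\sqrt K\norm{g'}_k.
\]
The second bound uses the translation invariance of $\norm\cdot_k$. The third holds because the integral of $|g'|^2$ on a $1\times(k/K)$ rectangle is at most $k\norm{g'}_k^2$.

We have $\frac Kk\int\chi_y^3\,dy=1$. Applying \eqref{eq:bilinear} with $g_0=g'\chi_y$, we find
\[
\Bigl|\int g'|v_\xi|^2\Bigr|=\frac Kk\Bigl|\iint g'\chi_y|F_y|^2\,dx\,dy\Bigr|\le C\frac Kk\int\Gamma(y)\norm{F_y}_*^2\,dy\le C\int\Gamma E.
\]
Use \eqref{eq:GO} for the terms $|v_\xi^\alpha|^2$ of $E$, and the bound on $\norm\Gamma_\infty$ for its last term. This gives \eqref{eq:goal} and proves the lemma.\qed

\section{Examples and complements}\label{app:misc}

\subsection{The examples of the introduction}

If $V$ is strictly sub-quartic, then $(1+V)^{1/4}$ is Lipschitz. So $V=O(\lambda^2)$ on the balls in Assumption~\ref{ass}, and there $\nabla V=o(\lambda^{3/2})$. If instead $\nabla V=O(V)$ and $\nabla^2V=o(V)$ at infinity, then $\log(1+V)$ is Lipschitz. Again $V=O(\lambda^2)$ on these balls, and there $\nabla^2V=o(\lambda^2)$. In both cases Assumption~\ref{ass} holds. The second case covers $\jap x^s$ for $s>0$ and $\exp\jap x^s$ for $0<s<1$.

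By \eqref{eq:remainder}, $\ell(y)$ is comparable to $\ell(x)$ when $|x-y|\le C\ell(x)$. Tameness of the first class of dampings follows at once. For the other two classes, if $\fint_{B_r(x)}b\ge c$, then $\{b\ge c/2\}$ fills at least a fraction $c/2$ of $B_r(x)$. The $\delta r$-neighborhood of its boundary fills only a fraction $O(\delta)$. This is elementary for Lipschitz graphs. In the semi-algebraic case the boundary lies in a fixed algebraic hypersurface, and the bound is Wongkew's \cite{Won93}. For small $\delta$, some point of $\{b\ge c/2\}\cap B_r(x)$ is thus the center of a ball of radius $\delta r$ on which $b\ge c/2$.

Finally assume \eqref{eq:besov}, with $V$ strictly sub-quartic or zero. Let $p(x,\xi)=\lambda^2$, $r=\lambda^{-1/2}$ and $l=r+|\xi|/\lambda$. By \eqref{eq:straight}, the average in \eqref{eq:omega} is at most $C/(rl)$ times the integral of $|b(\cdot+ry)-b|^2$ on a tube of width $Cr$ and length $Cl$. On this tube $cr\le\ell\le Cl$; for the upper bound, note that $V\ge\lambda^2/4$ there if $|\xi|\le\lambda$, and $l\ge1$ otherwise. The tube is therefore covered by balls $B_{\ell(x_i)}(x_i)$ with $\sum\ell(x_i)\le Cl$. Summing \eqref{eq:besov} gives $\omega(s)^2\le Cs$ for small $s$.

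\subsection{Beyond quartic growth}

\begin{proposition}\label{prop:quartic}
Let $V=|x|^s$ with $s>4$. There is a damping which violates \eqref{TPC} and for which \eqref{eq:wave} is uniformly stable.
\end{proposition}

\begin{proof}
Fix $1<\alpha<s/4$. For $n\ge n_0$, let $y_n=(2^n,0,\dots,0)$ and $r_n=2^{-\alpha n}$. Set $b=0$ on the balls $B_{r_n}(y_n)$ and $b=1$ elsewhere. Since $r_nV(y_n)^{1/4}\to\infty$, \eqref{TPC} fails.

For $|t|\le1/\lambda$, a trajectory in $\{p=\lambda^2\}$ has length less than $3$, so it meets at most one ball. Suppose it is in $B_{r_n}(y_n)$ at time $t_0$. Then $|\nabla V|\le C2^{-n}\lambda^2$ along it. If $|\xi^{t_0}|\ge\lambda$, its velocity in the direction of $\xi^{t_0}$ stays above $\lambda/2$, and it spends a time $O(r_n/\lambda)$ in the ball. Otherwise $V(x^{t_0})\ge\lambda^2/2$, so the first component of its acceleration stays below $-c2^{-n}\lambda^2$. It then spends a time $O(\sqrt{2^nr_n}/\lambda)$ in the ball.

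For large $n_0$, the trajectory is thus outside the balls at least half of the time. At those times $b=1$ on a half-ball of $B_{1/\sqrt\lambda}(x^t)$. So (ISC) holds, and Theorem~\ref{thm:dyn} applies.
\end{proof}

\subsection{The remaining case of the conjecture}

A measurable set $\Omega$ is \emph{thick} if $\inf_x|\Omega\cap B_R(x)|>0$ for some $R$.

\begin{proposition}\label{prop:thick}
Suppose that, for one strictly sub-quartic $V$ satisfying \eqref{eq:V}, Conditions \eqref{UGCC} and \eqref{TPC} imply uniform stability for all non-negative $b\in L^\infty(\R^d)$. Then for every thick $\Omega\subset\R^d$ there is $C$ such that
\[
\norm u\le C\norm{(-\tfrac12\Delta-\mu)u}+C\norm u_{L^2(\Omega)},\qquad\mu\in\R,\ u\in H^2(\R^d).
\]
\end{proposition}

By \cite{Mil05}, this estimate is equivalent to observability of the free Schr\"odinger equation from $\Omega$ in some time.

\begin{proof}
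If it fails, there are $\mu_n\in\R$ and normalized $u_n\in C_c^\infty(B_{L_n})$ for which both norms on the right tend to $0$. Choose points $y_n\to\infty$ and define $\lambda_n>0$ by $\lambda_n^2-\mu_n\lambda_n=V(y_n)$. If $y_n\to\infty$ fast enough, these points are far apart, $\lambda_n^2\sim V(y_n)$, $L_n\le\sqrt{\lambda_n}$ and $L_n\eps(\lambda_n)\to0$.

Put $b(x)=\one_\Omega(\sqrt{\lambda_n}(x-y_n))$ on $B_{L_n/\sqrt{\lambda_n}}(y_n)$, and $b=1$ elsewhere. Then \eqref{UGCC} holds because these balls are far apart and have radius at most $1$. Condition \eqref{TPC} holds because $\Omega$ is thick. In rescaled variables, $W-\lambda_n=-\mu_n+o(1)$ on the support of $u_n(\cdot-\sqrt{\lambda_n}\,y_n)$. These translates form an undamped quasimode, contradicting the hypothesis.
\end{proof}

\end{document}
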